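\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{\bf A Short Proof of the Tail Norm Criteria\\ for Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an ergodic Markov operator with invariant probability measure $\mu$. F.-Y. Wang proved that $\hat P:=\frac12(P+P^*)$ has a spectral gap exactly when
$$\lim_{R\to\infty}\sup_{\mu(f^2)\le1}\mu\big(f(Pf-R)^+\big)<1,$$
and gave two further equivalent conditions on the powers of $P$ and $\hat P$. His theorem contains Miclo's solution of the Simon--H{\o}egh-Krohn conjecture. We prove the whole theorem by a short argument which uses neither Cheeger inequalities nor ultrapowers. The main step is to integrate one pointwise inequality for the $2^n$ signed sums of $n$ orthonormal functions. The same step tightens the defective Poincar\'e inequality for irreducible Dirichlet forms, conservative or not.
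\end{abstract}

\noindent AMS Subject Classification: 47D07, 47A10, 60J05.

\medskip\noindent Key Words: Markov operator, spectral gap, tail norm, defective Poincar\'e inequality.

\section{Introduction}

Throughout, $\mu$ is a probability measure on a measurable space $(E,\mathcal F)$, functions are real-valued, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. By a Markov operator we mean a linear operator $P$ on $L^2(\mu)$ which preserves nonnegativity and satisfies $P1=1$ and $\mu(Pf)=\mu(f)$ for all $f$. Such an operator obeys $|Pf|\le P|f|$ and, by Jensen's inequality, is a contraction of $L^2(\mu)$. The adjoint $P^*$, the symmetrization $\hat P:=\frac12(P+P^*)$ and their powers are again Markov operators. We call $P$ ergodic if only constants satisfy $Pf=f$. In that case $\hat P$ is ergodic too (see \eqref{move} below), so $1$ is isolated in the spectrum of $\hat P$ precisely when the Poincar\'e inequality
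\begin{equation}\label{P}
\mu(f^2)\le\frac1{1-\theta}\,\mu\big(f(f-Pf)\big)+\mu(f)^2,\qquad f\in L^2(\mu),
\end{equation}
holds for some $\theta\in[-1,1)$. We then say that $\hat P$ has a spectral gap.

A conjecture going back to Simon and H{\o}egh-Krohn \cite{SH} predicted a spectral gap for every symmetric ergodic Markov operator which is hyperbounded, i.e.\ bounded from $L^2(\mu)$ to $L^p(\mu)$ for some $p>2$. It was first confirmed under uniform versions of ergodicity, see e.g.\ \cite{A,H,GW}, and then in general by Miclo \cite{M}. Wang \cite{W} replaced hyperboundedness by necessary and sufficient conditions on the tail norms
\begin{align*}
\|P\|_\tau&:=\lim_{R\to\infty}\sup_{\|f\|_2\le1}\mu\big(f(Pf-R)^+\big),\\
\|P\|_{\tail}&:=\lim_{R\to\infty}\sup_{\|f\|_2\le1}\big\|(|Pf|-R)^+\big\|_2.
\end{align*}
Both vanish when $P$ is hyperbounded, and $\|P\|_\tau\le\|P\|_{\tail}$ by the Cauchy--Schwarz inequality. Our aim is an elementary proof of his main result.

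\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{T1}
For an ergodic Markov operator $P$ on $L^2(\mu)$, each of the following conditions implies the other three:
\begin{enumerate}
\item[$(1)$] $\hat P$ has a spectral gap, i.e.\ \eqref{P} holds for some $\theta\in[-1,1)$.
\item[$(2)$] $\|P\|_\tau<1$.
\item[$(3)$] $\inf_{m\ge1}\|P^{2m-1}\|_\tau<1$.
\item[$(4)$] $\inf_{m\ge1}\|\hat P^m\|_{\tail}<1$.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.}
(a) The difficulty is to deduce (1) from the other conditions. The proof in \cite{W}, following \cite{M}, starts from the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan \cite{LOT} for finite graphs. It transfers this inequality to general state spaces by martingale approximation, and so obtains small, almost invariant sets when the gap is absent. For the implication from (1) to (4) it quotes a theorem of Gong and Wu \cite{GW}. We need none of these ingredients. Apart from elementary inequalities, our only tool is the spectral theorem.

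(b) A second route goes through ultrapowers. Gl\"uck \cite[Section 2]{G} observed that Miclo's theorem follows from an older quasi-compactness theorem of Lotz \cite{L}, whose proof uses ultrapowers and Banach lattice theory. Lotz's theorem also covers the implication from (4) to (1). For hyperbounded operators Gl\"uck gave a more direct proof, in which the geometry of $L^p$-spaces forces the fixed space of an ultrapower of the operator to be finite-dimensional. This is the earlier argument closest to ours. We also bound a dimension, but we do so for a spectral subspace of $\hat P$ itself, by a few lines of computation.

(c) The model for this computation is Grothendieck's theorem \cite{Gr} that a closed subspace of $L^2(\mu)$ consisting of bounded functions is finite-dimensional. A related multiplicity bound for hyperbounded operators is due to Gross \cite{Gs}, and random linear combinations of eigenfunctions are used in \cite{LRTV} to find sparse cuts in finite graphs. Two of our auxiliary steps adapt computations from \cite[Sections 3 and 4]{W}: the truncation leading from (1) to (2), and the passage from a tail bound to a defective Poincar\'e inequality. Both are proved in full below.

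(d) The proof gives slightly more than is stated. Even powers may be admitted in (3), and one may always take $m=1$ in (4), since \eqref{P} with $\theta\in[0,1)$ yields $\|\hat P\|_{\tail}\le\sqrt\theta$. In particular, a symmetric ergodic $P$ with a spectral gap satisfies $\|P\|_{\tail}<1$, contrary to the expectation in \cite[Remark 1.1(a)]{W}.

\bigskip

The main step applies to unbounded generators as well, so the next consequence requires no detour through semigroups. For a quadratic form we write $\E(f)$ in place of $\E(f,f)$.

\begin{cor}[{\cite[Corollary 1.2]{W}}]\label{C1}
Consider a symmetric Dirichlet form $(\E,\D(\E))$ on $L^2(\mu)$ which is conservative and irreducible, i.e.\ $1\in\D(\E)$ and $\E$ vanishes exactly on the constants. If
\begin{equation}\label{DP}
\mu(f^2)\le C_1\E(f)+C_2\mu(|f|)^2,\qquad f\in\D(\E),
\end{equation}
for some $C_1,C_2>0$, then there is $C_0>0$ such that $\mu(f^2)\le C_0\E(f)+\mu(f)^2$ for all $f\in\D(\E)$.
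\end{cor}

Section 2 contains the dimension bound. From it we deduce Theorem \ref{T1} and Corollary \ref{C1} in Section 3, and the non-conservative version of the corollary in Section 4.

\section{Essential spectrum and the defective Poincar\'e inequality}

Let $L$ be a nonnegative definite self-adjoint operator on $L^2(\mu)$, with quadratic form $\E(f):=\|L^{1/2}f\|_2^2$ on $\D(\E):=\D(L^{1/2})$. For Theorem \ref{T1} only the bounded operator $L=1-\hat P$ is needed. We assume that truncation does not increase the energy,
\begin{equation}\label{trunc}
(f-r)^+\in\D(\E)\quad\text{and}\quad\E\big((f-r)^+\big)\le\E(f),\qquad f\in\D(\E),\ r>0,
\end{equation}
and that a defective Poincar\'e inequality holds with some constant $C>0$:
\begin{equation}\label{D}
\|f\|_2\le C\big(\sqrt{\E(f)}+\|f\|_1\big),\qquad f\in\D(\E).
\end{equation}
These two properties keep $0$ out of the essential spectrum of $L$.

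\begin{thm}\label{T2}
Assume \eqref{trunc} and \eqref{D}, and fix an integer $n>4C^2(C+1)^2$. Then the spectral subspace $H$ of $L$ for the interval $[0,4^{-n}]$ has dimension less than $n$. Consequently, there is $\lambda\in(0,1)$ such that
\begin{equation}\label{gap}
\E(f)\ge\lambda\|f\|_2^2,\qquad f\in\D(\E),\ f\perp\Ker L.
\end{equation}
\end{thm}

\begin{proof}
(a) Let $f\in H$ with $\|f\|_2=1$, so that $\sqrt{\E(f)}\le2^{-n}$, and put $g:=(f-2C)^+$. The Cauchy--Schwarz and Chebyshev inequalities, followed by \eqref{D} for $g$ and \eqref{trunc}, give
$$\mu(g)\le\|g\|_2\,\mu(f>2C)^{1/2}\le\frac{\|g\|_2}{2C}\le\frac{2^{-n}+\mu(g)}2.$$
Solving for $\mu(g)$, and applying \eqref{D} also to $f$, we find that every unit vector $f\in H$ satisfies
\begin{equation}\label{two}
\mu\big((f-2C)^+\big)\le2^{-n},\qquad\mu(|f|)\ge\frac1C-2^{-n}.
\end{equation}

(b) Suppose that $H$ contains orthonormal functions $f_1,\dots,f_n$. The $2^n$ functions
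$$h_s:=\frac1{\sqrt n}\sum_{i=1}^ns_if_i,\qquad s\in\{-1,1\}^n,$$
are unit vectors in $H$, and pointwise
$$\frac1{\sqrt n}\sum_{i=1}^n|f_i|=\max_sh_s\le2C+\sum_s(h_s-2C)^+.$$
Integrating and using \eqref{two}, we obtain
$$\sqrt n\,\Big(\frac1C-2^{-n}\Big)\le2C+1.$$
Since $2^{-n}\sqrt n\le1$, this gives $\sqrt n\le2C(C+1)$, against the choice of $n$. Hence $\dim H<n$.

It follows that $L$ has only finitely many spectral values in $[0,4^{-n})$, and so none in $(0,\lambda)$ for some $\lambda\in(0,1)$. The spectral theorem now gives \eqref{gap}.
\end{proof}

The threshold $4^{-n}$ is crude: the higher-order Cheeger inequality loses only a power of $n$. This does not matter for Theorem \ref{T1}, which makes no claim about the size of the gap. Nor can $\lambda$ be bounded below in terms of $C$. On two points with the uniform measure, \eqref{D} always holds with $C=\sqrt2$, while the gap can be arbitrarily small.

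\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (2) implies (3). We show that each of (3) and (4) implies (1), and that (1) implies both (2) and (4).

\medskip
{\bf (3) or (4) implies (1).} We apply Theorem \ref{T2} to $L:=1-\hat P$, whose form is
$$\E(f)=\mu\big(f(f-\hat Pf)\big)=\mu\big(f(f-Pf)\big)\ge0,\qquad f\in L^2(\mu).$$
To check \eqref{trunc}, put $u:=f-r$. Since $L1=0$ and $u^+u^-=0$,
$$\E(f)=\E(u)=\E(u^+)+\E(u^-)+2\mu(u^+\hat Pu^-)\ge\E(u^+).$$

To check \eqref{D}, note that either hypothesis provides $Q\in\{P,\hat P\}$ and $k\ge1$ with $\|Q^k\|_\tau<1$. So there are $\delta<1$ and $R>0$ such that $\mu\big(f(Q^kf-R)^+\big)\le\delta$ whenever $\|f\|_2\le1$. As $Q$ is a contraction,
\begin{equation}\label{move}
\|f-Qf\|_2^2\le2\|f\|_2^2-2\mu(fQf)=2\E(f),
\end{equation}
and telescoping gives $\|f-Q^kf\|_2\le k\sqrt{2\E(f)}$. Therefore, if $\|f\|_2=1$,
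$$1-k\sqrt{2\E(f)}\le\mu(fQ^kf)\le\mu\big(|f|\,Q^k|f|\big)\le\delta+R\|f\|_1.$$
By homogeneity, \eqref{D} holds with $C=\max\{k\sqrt2,R\}/(1-\delta)$.

Inequality \eqref{move} is valid for both choices of $Q$, without any tail condition. Taking $Q=P$, we see that $Lf=0$ implies $Pf=f$, so by ergodicity $\Ker L$ consists of the constants. Thus \eqref{gap}, applied to $f-\mu(f)$, is \eqref{P} with $\theta=1-\lambda$.

\medskip
{\bf (1) implies (2) and (4).} Increasing $\theta$ if necessary, we may assume that $\theta\in[0,1)$. Then \eqref{P} applied to $|u|$ yields
\begin{equation}\label{quad}
|\mu(u\hat Pu)|=|\mu(uPu)|\le\mu\big(|u|P|u|\big)\le\theta\|u\|_2^2+\|u\|_1^2,\qquad u\in L^2(\mu).
\end{equation}
Let $Q\in\{P,\hat P\}$, $\|f\|_2\le1$ and $R\ge1$, and put
$$g:=\big(|f|-\sqrt R\big)^+,\qquad h:=(|Qf|-R)^+.$$
Then $\|g\|_2,\|h\|_2\le1$. From $(|t|-r)^+\le t^2/r$ we get $\mu(g)\le1/\sqrt R$ and $\mu(h)\le1/R$. Moreover, $|f|\le g+\sqrt R$ gives $|Qf|\le Qg+\sqrt R$, whence $h\le Qg$.

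For $Q=P$, these bounds and \eqref{quad} give
$$\mu\big(f(Pf-R)^+\big)\le\mu(|f|h)\le\mu(gPg)+\sqrt R\,\mu(h)\le\theta+\frac1R+\frac1{\sqrt R}.$$
For $Q=\hat P$, polarization and \eqref{quad} give
\begin{align*}
\mu(h^2)\le\mu(h\hat Pg)&=\frac14\Big\{\mu\big((g+h)\hat P(g+h)\big)-\mu\big((g-h)\hat P(g-h)\big)\Big\}\\
&\le\frac\theta2\big(\|g\|_2^2+\|h\|_2^2\big)+\frac12\big(\mu(g)+\mu(h)\big)^2\le\theta+\frac2R.
\end{align*}
Taking the supremum over $f$ and letting $R\to\infty$, we conclude that $\|P\|_\tau\le\theta<1$ and $\|\hat P\|_{\tail}\le\sqrt\theta<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $-L$ be the generator of the Dirichlet form. Recall the contraction property of such forms \cite[Theorem 1.4.1]{FOT}: if $\varphi:\mathbb R\to\mathbb R$ is $1$-Lipschitz with $\varphi(0)=0$ and $f\in\D(\E)$, then $\varphi(f)\in\D(\E)$ and $\E(\varphi(f))\le\E(f)$. The choice $\varphi(t)=(t-r)^+$ gives \eqref{trunc}. Taking square roots in \eqref{DP} gives \eqref{D} with $C=\max\{C_1,C_2\}^{1/2}$. Since $\Ker L$ consists of the constants, \eqref{gap} applied to $f-\mu(f)$ proves the claim with $C_0=1/\lambda$.
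\end{proof}

\section{Extension to non-conservative forms}

Theorem \ref{T2} does not require $L1=0$. It therefore also covers the following result, which is obtained in \cite{W} by a separate argument based on weak Poincar\'e inequalities.

\begin{cor}[{\cite[Theorem 4.1]{W}}]
Consider a symmetric Dirichlet form $(\E,\D(\E))$ on $L^2(\mu)$ such that $\E(f)=0$ only for $f=0$. If \eqref{DP} holds for some $C_1,C_2>0$, then there is $C_0>0$ such that $\mu(f^2)\le C_0\E(f)$ for all $f\in\D(\E)$.
\end{cor}

\begin{proof}
Conditions \eqref{trunc} and \eqref{D} are verified exactly as for Corollary \ref{C1}. This time $\Ker L=\{0\}$, so \eqref{gap} holds on all of $\D(\E)$.
\end{proof}

\end{document}
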